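\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{Rem*}{Remark}

\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Id}{id}
\newcommand{\mM}{\mathcal M}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\udot}{^{\boldsymbol{\cdot}}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Commuting Hamiltonian curve flows from a moving frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vortex filament flow belongs to a hierarchy of vector fields on the
manifold of space curves with given monodromy. Chern, Kn\"oppel, Pedit and
Pinkall showed that these vector fields commute and that their Hamiltonians
for the Marsden--Weinstein form have an explicit generating function, the
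monodromy angle of the associated family. We give a short self-contained
proof. The generating function is the total twist of a frame, obtained from
a normal frame of the curve by one reflection, and its gradient follows from
the product rule. Commutativity and the Hamiltonians thus require only
vector algebra and integration by parts. The asymptotic expansion of the
monodromy, an input to the original proof, becomes a consequence.
\end{abstract}

\maketitle

\section{Introduction}

A thin vortex tube moves, to a first approximation, with the velocity
$\gamma'\times\gamma''$ of its center line $\gamma$. This motion conserves
length, total torsion, bending energy, and infinitely many further
integrals, each of which generates a motion of its own. The resulting
hierarchy is among the most tangible infinite dimensional integrable
systems, since it can be written down with nothing but the cross product.
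In this note we show that its integrability can be proved by the same means.

Our setting, recalled in Section~\ref{sec:curves}, is that of Chern,
Kn\"oppel, Pedit and Pinkall \cite{ckpp}. The space $\mM$ of curves in
$\R^3$ with a given monodromy carries the Marsden--Weinstein form $\sigma$
and vector fields $Y_0=T=\gamma'$, $Y_1=\gamma'\times\gamma''$,
$Y_2,\dots$, whose generating series $Y=\sum_{k\geq0}Y_k\lambda^{-k}$ has
unit length and solves $Y'+\lambda T\times Y=0$. The main result of
\cite{ckpp}, comprising Theorems~9, 10, 12 and~13 there, has three parts.
First, the flow $\dot\gamma=Y_k$ induces a Lax flow, and the vector fields
commute:
\[
\dot Y=Y\times(\lambda^{k+1}Y)_+\,,\qquad [Y_k,Y_l]=0\,,
\]
where $(\,)_+$ retains the strictly positive powers of $\lambda$. Second,
$\sigma(Y_k,-)=dE_k$, where $E_1$ is the length, $E_2$ the total torsion,
and
\[
\sum_{k\geq0}E_k\lambda^{2-k}
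=\lambda E_1+E_2+\int_I\frac{\det(Y,T,T')}{1+(Y,T)}\,dx
\]
with $I$ a period of the curve. Third, this series is the expansion at
$\lambda=\infty$ of the monodromy angle $\theta$ of the associated family
$\gamma_\lambda$, and the symplectic gradient of $\lambda^{-2}\theta$ is
given by the monodromy axis. These are our Theorems~\ref{thm:commute},
\ref{thm:hamiltonians} and~\ref{thm:monodromy}. All three are derived from
the connection $D=d+\lambda\,d\gamma\times(-)$, for which $Y$ is parallel.

In Section~\ref{sec:commute} we compute the derivatives of all $Y_l$ along
all $Y_k$ at once. The answer is visibly symmetric in $k$ and $l$, so that
no R-matrix theory is needed. This step adapts a known argument for matrix
resolvents \cite{cafassoyang,fuyang} to curves.

The principal simplification concerns the Hamiltonians. In \cite{ckpp} they
are found by varying the monodromy of $\gamma_\lambda$, identifying its axis
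with $Y$ through asymptotic analysis quoted from \cite{ft}, and evaluating
its angle by the Gau{\ss}--Bonnet Theorem. Section~\ref{sec:hamiltonians}
uses none of these steps. We complete $Y$ to a frame $(Y,\nu_1,\nu_2)$ by
reflecting a normal frame of $\gamma$ in the plane $(T+Y)^\perp$, and we
consider the integral $\int_I(D\nu_1,\nu_2)$. One application of the product
rule gives its gradient, and another gives its value.

The associated family enters only in Section~\ref{sec:monodromy}, where an
elementary inequality compares this integral with the monodromy angle. It
yields the exact statement for real $\lambda$ together with the expansion to
all orders. No result from the literature on integrable systems is assumed.
Earlier proofs, and the sources of the ideas we use, are discussed in the
closing Section~\ref{sec:history}.

\section{The space of curves and its hierarchy of flows}\label{sec:curves}

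Let $\tau$ be a positive translation of the oriented line $M$, with
fundamental domain $I=[x_0,x_1]$, and let $h(p)=Ap+a$ with
$A\in{\bf SO}_3$. We write $\mM$ for the set of smooth immersions
$\gamma\colon M\to\R^3$ with $\tau^*\gamma=h\circ\gamma$. It is open in an
affine space modelled on the {\em equivariant} fields $\xi\colon M\to\R^3$,
those with $\tau^*\xi=A\xi$. Inner products of equivariant fields are
periodic, so integration by parts over $I$ produces no boundary terms. The
Marsden--Weinstein form \cite{mw} is
\[
\sigma(\xi,\eta)=\int_I\det(d\gamma,\xi,\eta)\,.
\]
The arclength element of $\gamma$ is $dx$, a prime means $d/dx$, and
$T=\gamma'$.

By a {\em frame} we mean a positively oriented orthonormal triple of
equivariant fields. Oriented plane bundles over the circle $M/\tau$ are
trivial, so every curve has a frame $(T,n_1,n_2)$. Projecting and
normalizing $n_1$ extends it smoothly to nearby curves. Length and total
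torsion are
\[
E_1=\int_Idx\,,\qquad E_2=\int_I(dn_1,n_2)\,,
\]
and a different choice of $n_1$ changes $E_2$ by an element of $2\pi\Z$.

For fields along $\gamma$ we put
\[
D\xi=d\xi+\lambda\,d\gamma\times\xi\,.
\]
Since $d\gamma\times(-)$ is an infinitesimal rotation, $D$ obeys the product
rule for inner and cross products. If a dot denotes the derivative with
respect to a parameter, at a fixed point of $M$, then
\begin{equation}\label{eq:vary}
(D\xi)\udot=D\dot\xi+\beta\times\xi\,,\qquad \beta=(\lambda\,d\gamma)\udot\,.
\end{equation}
Here $\lambda$ is either a real number or an indeterminate. In the second
case fields are formal Laurent series in $\lambda^{-1}$ with smooth
coefficients, differentiated and integrated term by term.

The hierarchy consists of the vector fields on $\mM$ given by
\begin{equation}\label{eq:recursion}
Y_0=T\,,\qquad
Y_{k+1}=T\times Y_k'-\tfrac12\sum_{i=1}^k(Y_i,Y_{k+1-i})\,T\,.
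\end{equation}

\begin{Lem}[\cite{langer}]\label{lem:Y}
The series $Y=\sum_{k\geq0}Y_k\lambda^{-k}$ satisfies $(Y,Y)=1$ and $DY=0$.
\end{Lem}
\begin{proof}
The tangential part of \eqref{eq:recursion} says that $(Y,Y)=1$. The normal
part says that $Y_k'+T\times Y_{k+1}$ is tangential, so $DY=fT\,dx$ for a
scalar series $f$. Now $0=(DY,Y)=f\,(T,Y)\,dx$, and $(T,Y)=1+\cdots$ is
invertible. Hence $f=0$.
\end{proof}

\section{Lax flows and commutativity}\label{sec:commute}

Let $\partial_k$ be the directional derivative on $\mM$ along $Y_k$, so that
$[Y_k,Y_l]=\partial_kY_l-\partial_lY_k$. We take a second indeterminate
$\mu$ and write $Z=\sum_{k\geq0}Y_k\mu^{-k}$. The power series $Y\times Z$
vanishes for $\mu=\lambda$, and is therefore divisible by
$\lambda^{-1}-\mu^{-1}$.

\begin{The}\label{thm:commute}
We have
\begin{equation}\label{eq:twopoint}
\sum_{k,l\geq0}\partial_kY_l\;\mu^{-k}\lambda^{-l}
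=\frac{Y\times Z}{\lambda^{-1}-\mu^{-1}}\,.
\end{equation}
Consequently $[Y_k,Y_l]=0$ and $\partial_kY=Y\times(\lambda^{k+1}Y)_+$ for
all $k,l\geq0$.
\end{The}
\begin{proof}
Both sides of \eqref{eq:twopoint} solve
\[
DW=\lambda\,Y\times dZ\,,\qquad (W,Y)=0\,.
\]
For the left side, apply $\partial_k$ to the two equations of
Lemma~\ref{lem:Y}, using \eqref{eq:vary} with $\beta=\lambda\,dY_k$. For the
right side, note that $D(Y\times Z)=Y\times DZ$, and that
$d\gamma\times Z=-\mu^{-1}dZ$ gives
$DZ=\lambda(\lambda^{-1}-\mu^{-1})\,dZ$.

The difference $X$ of the two sides thus satisfies $DX=0$ and $(X,Y)=0$. If
$X_j\lambda^{-j}$ were its first nonzero term as a series in $\lambda^{-1}$,
these equations would give $T\times X_j=0$ and $(X_j,T)=0$, which is
impossible. This proves \eqref{eq:twopoint}.

The right side is unchanged when $\lambda$ and $\mu$ are exchanged, so
$\partial_kY_l=\partial_lY_k$. Expanding
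$(\lambda^{-1}-\mu^{-1})^{-1}=\sum_{j\geq0}\lambda^{j+1}\mu^{-j}$, we find
that its coefficient of $\mu^{-k}$ is
$Y\times\sum_{i=0}^kY_i\lambda^{k+1-i}=Y\times(\lambda^{k+1}Y)_+$.
\end{proof}

\section{Hamiltonians from the twist of a frame}\label{sec:hamiltonians}

The integral defining total torsion makes sense for any frame, and with $D$
in place of $d$.

\begin{Def}
The {\em twist} and the {\em total twist} of a frame $\Phi=(S,\nu_1,\nu_2)$
are
\[
\omega=(D\nu_1,\nu_2)\,,\qquad \Theta(\Phi)=\int_I\omega\,.
\]
\end{Def}

The next lemma holds for real and for formal $\lambda$ alike.

\begin{Lem}\label{lem:variation}
For a family of curves and frames with $DS=0$ we have
$\dot\Theta=\int_I(\beta,S)$. In particular, if $\lambda$ is not varied,
\[
\dot\Theta=\lambda^2\sigma(S,\dot\gamma)\,.
\]
\end{Lem}
\begin{proof}
By \eqref{eq:vary} and the product rule,
\[
\dot\omega=(\beta\times\nu_1,\nu_2)+d(\dot\nu_1,\nu_2)
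-(\dot\nu_1,D\nu_2)+(D\nu_1,\dot\nu_2)\,.
\]
The first term is $(\beta,S)$ and the second integrates to zero. The last
two vanish, because $DS=0$ implies $D\nu_1=\omega\nu_2$ and
$D\nu_2=-\omega\nu_1$, while $(\dot\nu_i,\nu_i)=0$. For
$\beta=\lambda\,d\dot\gamma$ we integrate by parts:
\[
\dot\Theta=-\lambda\int_I(\dot\gamma,dS)
=\lambda^2\int_I(\dot\gamma,d\gamma\times S)
=\lambda^2\sigma(S,\dot\gamma)\,.\qedhere
\]
\end{proof}

All we need now is a frame beginning with $Y$. For an equivariant unit field
$S$ which is nowhere equal to $-T$, let
\[
e=\frac{T+S}{|T+S|}\,,\qquad \rho\,\xi=\xi-2(\xi,e)e\,.
\]
The reflection $\rho$ reverses orientation and sends $T$ to $-S$. Hence
\[
\Phi_S=(S,\rho n_1,\rho n_2)
\]
is a frame. The construction applies to the formal series $S=Y$, since
$|T+Y|^2=4+\cdots$ has the invertible square root $2+\cdots$.

\begin{The}\label{thm:hamiltonians}
The total twist of $\Phi_Y$ is
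\begin{equation}\label{eq:generating}
\Theta(\Phi_Y)=\lambda E_1+E_2+\int_I\frac{\det(Y,T,T')}{1+(Y,T)}\,dx\,.
\end{equation}
Writing this series as $\sum_{k\geq0}E_k\lambda^{2-k}$, we have
$dE_k=\sigma(Y_k,-)$ for all $k\geq0$.
\end{The}
The integral contains only negative powers of $\lambda$. Thus $E_0=0$, and
$E_1$, $E_2$ keep their meaning.
\begin{proof}
The second statement is Lemma~\ref{lem:variation} for $S=Y$. For the first,
the product rule together with $\rho e=-e$ and $\rho\,De=De$ gives
\[
\rho\,D(\rho n_1)=Dn_1+2(n_1,De)\,e-2(n_1,e)\,De\,.
\]
Taking the inner product with $n_2$ and using $n_1\times n_2=T$, we obtain
\[
\omega=\lambda\,dx+(dn_1,n_2)+2\det(T,De,e)\,.
\]
Since $D(T+Y)=dT$, we have $De\equiv dT/|T+Y|$ modulo $e$. The last term is
therefore $2\det(T,dT,Y)/|T+Y|^2$, and $|T+Y|^2=2(1+(Y,T))$.
\end{proof}

This completes the proof that the $Y_k$ are commuting Hamiltonian vector
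fields. Since $\det(Y,T,T')=(Y,Y_1)$, expanding the denominator in
\eqref{eq:generating} gives
\[
\sum_{k\geq3}E_k\lambda^{2-k}
=\tfrac12\int_I\sum_{i\geq1,\,j\geq0}(Y_i,Y_1)\lambda^{-i}
\Big(-\tfrac12\sum_{l\geq2}(T,Y_l)\lambda^{-l}\Big)^j dx\,.
\]
This is the formula of \cite[Theorem~13]{ckpp}, where a factor
$\lambda^{-2}$ has to be supplied in front of the integral. We also obtain
the conservation laws, and a shorter formula which goes back to Langer and
Perline \cite{lp}.

\begin{Cor}\label{cor:LP}
Every $E_k$ is constant along every $Y_l$, and for $k\geq1$
\[
(2-k)E_k=\int_I(T,Y_{k-1})\,dx\,.
\]
\end{Cor}
\begin{proof}
Integrating $d(Y,Z)=(\mu-\lambda)\det(d\gamma,Y,Z)$ shows that
$\sigma(Y,Z)=0$, that is, $dE_k(Y_l)=0$. Lemma~\ref{lem:variation} with the
dot meaning $d/d\lambda$, so that $\beta=d\gamma$, gives
$\frac{d}{d\lambda}\Theta(\Phi_Y)=\int_I(T,Y)\,dx$.
\end{proof}

As an illustration, put $\kappa=|T'|$ and $\Delta=\det(T,T',T'')$. The
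recursion \eqref{eq:recursion} gives
\[
Y_2=-T''-\tfrac32\kappa^2T\,,\qquad
Y_3=-T\times T'''-\tfrac32\kappa^2\,T\times T'+\Delta T\,,
\]
and $\int_I(Y_1,Y_{j+1})\,dx=-\int_I(T'',Y_j)\,dx$. Reading off
$(T,Y_{k-1})$ from \eqref{eq:recursion}, we find
\begin{align*}
E_3&=\tfrac12\int_I\kappa^2\,dx\,,&
E_5&=\int_I\big(\tfrac12|T''|^2-\tfrac58\kappa^4\big)\,dx\,,\\
E_4&=-\tfrac12\int_I\Delta\,dx\,,&
E_6&=\int_I\big(\tfrac78\kappa^2\Delta-\tfrac12\det(T,T'',T''')\big)\,dx\,.
\end{align*}
The two additional fields $Y_{-1}$, $Y_{-2}$ of \cite{ckpp} generate
Euclidean motions commuting with $h$. They commute with the $Y_k$ and
preserve the $E_k$, because \eqref{eq:recursion} and \eqref{eq:generating}
are invariant under such motions.

\begin{Rem*}
The proofs extend to curves in an oriented $3$-manifold of constant
curvature $K$, with derivatives of fields taken covariantly. The ambient
curvature enters only in \eqref{eq:vary}, where now
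$\beta=\lambda\nabla\dot\gamma+K\,d\gamma\times\dot\gamma$. For
$\dot\gamma=Z$ this equals $(\lambda-K\mu^{-1})\nabla Z$. The right side of
\eqref{eq:twopoint} thus acquires the symmetric factor
$1-K\lambda^{-1}\mu^{-1}$, and the $Y_k$ still commute.
Lemma~\ref{lem:variation} gives
$\dot\Theta=(\lambda^2-K)\sigma(S,\dot\gamma)$, so the Hamiltonian of $Y$ is
\eqref{eq:generating} divided by $\lambda^2-K$.
\end{Rem*}

\section{Monodromy of the associated family}\label{sec:monodromy}

It remains to recognize the total twist as a monodromy angle. Let $\lambda$
be real, and let $F\colon M\to{\bf SO}_3$ solve the linear equation
$F'=F\circ(\lambda T\times(-))$ with $F(x_0)=\Id$. Then
\[
d(F\xi)=F\,D\xi
\]
for every field $\xi$. The {\em associated family} is given by
$d\gamma_\lambda=F\,d\gamma$ and $\gamma_\lambda(x_0)=\gamma(x_0)$; in
\cite{ckpp} it is written using the lift of $F$ to ${\bf SU}_2$. Since
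$(\tau^*F)A$ solves the same differential equation as $F$, we have
\begin{equation}\label{eq:monodromy}
(\tau^*F)A=A_\lambda F\,,\qquad A_\lambda=F(x_1)A\,,
\end{equation}
so $A_\lambda$ is the rotational monodromy of $\gamma_\lambda$. We write
$\Rot(v,\theta)$ for the rotation by the angle $\theta$ about the unit
vector $v$, and $\|\cdot\|$ for the operator norm.

\begin{Lem}\label{lem:estimate}
Every frame $\Phi=(S,\nu_1,\nu_2)$ satisfies
\[
\big\|A_\lambda-\Rot\big(S(x_0),\Theta(\Phi)\big)\big\|\leq\int_I|DS|\,.
\]
\end{Lem}
\begin{proof}
Regard $\Phi$ as a matrix and untwist it: with
$\varphi(x)=\int_{x_0}^x\omega$, let
\[
\Psi=\Rot(S,-\varphi)\,\Phi=(S,\psi_1,\psi_2)\,.
\]
Then $(D\psi_1,\psi_2)=\omega-d\varphi=0$, so $D\psi_i=-(DS,\psi_i)S$. Thus
each column $\psi$ of $\Psi$ satisfies $D\psi=(S\times DS)\times\psi$, and
the path $F\Psi$ has speed $\|d(F\Psi)\|=|DS|$. It starts at $\Phi(x_0)$
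and, by equivariance of $\Phi$, ends at
$A_\lambda\Rot(S(x_0),-\Theta(\Phi))\,\Phi(x_0)$. The claim follows because
the norm is invariant under multiplication by rotations.
\end{proof}

We apply this twice, to the true axis and to a truncation of $Y$.

\begin{The}\label{thm:monodromy}
Let $\gamma\in\mM$.
\begin{enumerate}
\item
Fix $\lambda\in\R$. Along a variation of $\gamma$, let
$A_\lambda=\Rot(v,\theta)$ with $v$ and $\theta$ smooth, as can always be
arranged locally where $A_\lambda\neq\Id$. Then the axis field
$\tilde Y=F^{-1}v$ is an equivariant unit solution of $D\tilde Y=0$, and
\[
\dot\theta=\lambda^2\sigma(\tilde Y,\dot\gamma)\,.
\]
\item
For $m\geq1$ let $P=\sum_{k=0}^mY_k\lambda^{-k}$ and $S=P/|P|$. As
$|\lambda|\to\infty$,
\[
A_\lambda=\Rot\Big(S(x_0),\,\sum_{k=0}^{m+1}E_k\lambda^{2-k}\Big)
+O(|\lambda|^{-m})\,.
\]
\end{enumerate}
\end{The}
\begin{proof}
(i) We have $D\tilde Y=0$ because $F\tilde Y$ is constant on $M$, and
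\eqref{eq:monodromy} gives
$\tau^*\tilde Y=AF^{-1}A_\lambda^{-1}v=A\tilde Y$. Complete $\tilde Y$ to a
smoothly varying frame $\Phi$, as was done for $T$ in
Section~\ref{sec:curves}. Lemma~\ref{lem:estimate} shows that
$\theta\equiv\Theta(\Phi)$ modulo $2\pi$, and Lemma~\ref{lem:variation}
applies.

(ii) As $|\lambda|\to\infty$ we have $P\to T$ uniformly, so $S$ and $\Phi_S$
are defined and smooth in $(x,\lambda^{-1})$ near $\lambda^{-1}=0$. Since
$(Y,Y)=1$, their Taylor series in $\lambda^{-1}$ agree with $Y$ and $\Phi_Y$
through order $m$. The operator $D$ contains one factor $\lambda$, so
\[
\Theta(\Phi_S)=\sum_{k=0}^{m+1}E_k\lambda^{2-k}+O(|\lambda|^{-m})\,.
\]
From $DY=0$ we get $DP=\lambda^{-m}dY_m$, and $DS$ is the component of
$DP/|P|$ orthogonal to $S$. Hence $\int_I|DS|=O(|\lambda|^{-m})$, and
Lemma~\ref{lem:estimate} applies.
\end{proof}

The unsigned rotation angle is a Lipschitz function on ${\bf SO}_3$. By
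(ii), the monodromy angle, with suitable choices of sign and of multiple of
$2\pi$, therefore has the asymptotic expansion
\[
\lambda^{-2}\theta\sim\sum_{k\geq0}E_k\lambda^{-k}\,.
\]
Moreover, $\Rot\colon S^2\times(0,2\pi)\to{\bf SO}_3\setminus\{\Id\}$ is a
smooth double covering. So $\tilde Y\sim Y$ at the arbitrary base point
$x_0$, as $\lambda\to\infty$ through values for which $A_\lambda$ stays
outside a fixed neighborhood of the identity.

\begin{Rem*}
The argument in \cite{ckpp} uses the convergence $\tilde Y\to T$ without
this restriction. We neither need nor assert it, for the following reason.
The function $\sin\theta\,(v,T(x_0))$ is linear in $A_\lambda$, and by (ii)
it equals $\sin(\lambda E_1+E_2)+O(|\lambda|^{-1})$. It therefore has a zero
near each large $\lambda$ with $\lambda E_1+E_2\in2\pi\Z$. At such a zero
either $A_\lambda=\Id$, or the axis is perpendicular to $T(x_0)$.
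\end{Rem*}

\section{History of the theorem and of the method}\label{sec:history}

The filament equation dates from the work of Da Rios \cite{darios} in 1906.
Hasimoto \cite{hasimoto} transformed it into the nonlinear Schr\"odinger
equation in 1972, and Marsden and Weinstein \cite{mw} gave its Hamiltonian
form in 1983. In 1991 Langer and Perline \cite{lp} obtained the commuting
flows and their Hamiltonians, for asymptotically linear curves of
nonvanishing curvature, by pulling back the Schr\"odinger hierarchy. They
also observed the formula in Corollary~\ref{cor:LP}. Yasui and Sasaki
\cite{ys} proved that formula in the same setting, using a hereditary
recursion operator and master symmetries. Closed curves and ambient spaces
of constant curvature were studied in \cite{sasaki,yo}. The normalization
$(Y,Y)=1$ and the local recursion \eqref{eq:recursion} are found in Langer's
paper \cite{langer}. Bor, Levi, Perline and Tabachnikov \cite{blpt}
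interpreted the equation $DY=0$ as the motion of a bicycle of imaginary
length, and related bicycle monodromy to the Berry phase. The theorem for
curves with monodromy, including the generating function
\eqref{eq:generating}, is due to Chern, Kn\"oppel, Pedit and Pinkall
\cite{ckpp}. Their framework has recently been carried over to polygons
\cite{gjc}.

Each of our arguments has a counterpart elsewhere. The series $Y$ is a
resolvent in the sense of Gelfand and Dickey \cite{dickey}. Identities like
\eqref{eq:twopoint}, proved by showing that both sides solve the same linear
equations, are standard in the matrix-resolvent method; see Fu and Yang
\cite{fuyang} for the Schr\"odinger hierarchy, and Cafasso and Yang
\cite{cafassoyang}. Passing to the frame $\Phi_Y$ amounts to the formal
diagonalization of a Lax operator \cite{ds,ft}, which the reflection
accomplishes in closed form. Lemma~\ref{lem:variation} is a version of the
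Hellmann--Feynman formula for the variation of an eigenvalue. The splitting
$\omega=(d\nu_1,\nu_2)+\lambda(S,T)\,dx$ is that of Aharonov and Anandan
\cite{aa} into a geometric and a dynamical phase. Finally,
Lemma~\ref{lem:estimate} is the comparison with parallel transport which
underlies Kato's adiabatic theorem \cite{kato}, and applying it to truncated
series is customary in adiabatic theory \cite{nenciu}. What this note adds
is the observation that the total twist of $\Phi_Y$ supplies the
Hamiltonians, their explicit formula and their relation to the monodromy at
once, directly on $\mM$ and with no assumption on the curvature of $\gamma$.

\end{document}
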